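# Linear functionals of the Grenander estimator under misspecification: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat f_n$ be the Grenander estimator and $\hat f_0$ the Kullback–Leibler projection of the true density onto the decreasing densities. Jankowski [*Ann. Statist.* **42** (2014) 625–653] found the limit law of $\sqrt n\int g(\hat f_n-\hat f_0)$ under four regularity assumptions on the density and two on $g$. We remove all assumptions on the density and replace those on $g$ by square integrability and one oscillation condition. We then prove the converse. For densities dominated by a given doubling envelope, these two conditions are necessary and sufficient, even if only infinitely differentiable, strictly decreasing densities are allowed. A parallel criterion characterizes the rate $n^{1/2}$. In particular, the limit theorem holds for every density when $g$ has bounded $p$-variation with $p<2$. At Hölder exponent $1/2$ the rate survives but the limit may not exist, and below $1/2$ the rate can fail.

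## 1. Introduction

The maximum likelihood estimator of a decreasing density, due to Grenander (1956), needs no tuning parameter. It is therefore natural to estimate integrals by plugging it in, and to ask which integrals are then estimated at the parametric rate.

Let $X_1,\dots,X_n$ be independent with density $f_0$ on $(0,\infty)$, distribution function $F_0$ and empirical distribution function $\mathbb F_n$. Write $\widehat F_0,\widehat F_n$ for the least concave majorants of $F_0,\mathbb F_n$, and $\hat f_0,\hat f_n$ for their left derivatives. We do not assume that $f_0$ is decreasing. The Grenander estimator $\hat f_n$ then estimates the Kullback–Leibler (KL) projection $\hat f_0$ [Patilea (2001)]. We study

$$
\Lambda_n=\sqrt n\,\bigl(\hat\mu_n(g)-\hat\mu_0(g)\bigr),\qquad \hat\mu_n(g)=\int g\hat f_n,\quad \hat\mu_0(g)=\int g\hat f_0 .
$$

Jankowski (2014), Theorem 3.1, showed that $\Lambda_n$ converges to a Gaussian variable plus an independent contribution from the flat parts of $\hat f_0$. She assumed that the support is bounded, that $f_0$ is bounded away from zero, that $f_0'$ is bounded where $\hat f_0$ is curved, and that there are finitely many flat parts. For $g$ she required an integrable derivative on the curved part and $g\in L_\beta$, $\beta>2$, on the flat part.

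Later work treats decreasing $f_0$. Söhl (2015) proved a central limit theorem, uniformly over Hölder balls of order greater than $1/2$. His densities have bounded support, are bounded above and below, and satisfy a strict curvature condition. Beare and Fang (2017) found the weak limit of $\sqrt n(\widehat F_n-F_0)$ for concave $F_0$. Building on this, Mukherjee and Sen (2019) treated smooth integrated functionals of bounded decreasing densities under a tail condition; in the linear case their $g$ has bounded variation. All these conditions are sufficient, and we know of no earlier necessary one.

Section 2 gives local bounds that hold for every $f_0$ and $n$. Section 3 states the limit theorem for an arbitrary density. The density may be unbounded, discontinuous or heavy tailed, and it may have infinitely many flat or misspecified regions. Section 4 shows that the conditions on $g$ are exact. The proofs of the two main theorems are in Sections 6 and 7.

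The converse has two consequences that may be unexpected. First, smoothness of the density does not compensate for roughness of $g$. Second, finite variance does not make the mean of the Grenander estimator $\sqrt n$-consistent, even for a smooth, strictly decreasing density.

## 2. The Kullback–Leibler projection and local bounds under misspecification

As in Jankowski (2014), let $\mathcal W=\{\widehat F_0=F_0\}$ and $\mathcal M=\{\widehat F_0>F_0\}$. The components of the open set $\mathcal M$ are bounded intervals on which $\widehat F_0$ is affine. Let $\mathcal K$ consist of $0$ and the points near which $\hat f_0$ is not constant. It is a closed subset of $\mathcal W$. The bounded components $I_j=(a_j,b_j)$ of $(0,\infty)\setminus\mathcal K$ are the *flat parts*, and there may be countably many. An unbounded component lies beyond the support.

Write $\mathbb F_n=\mathbb G_n\circ F_0$, where $\mathbb G_n$ is a uniform empirical distribution function, and set $\alpha_n(y)=\sqrt n(\mathbb G_n(y)-y)$. The function $\mathbb F_n^*=\mathbb G_n\circ\widehat F_0$ is the empirical distribution function of a sample from $\hat f_0$. We control misspecification through the relation

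$$
\mathbb F_n\le \mathbb F_n^*,\qquad\text{with equality on }\mathcal W. \tag{2.1}
$$

Put

$$
\mathbb U_n=\sqrt n(\mathbb F_n^*-\widehat F_0),\qquad \mathbb D_n=\sqrt n(\widehat F_n-\widehat F_0),\qquad R_n=\mathbb D_n-\mathbb U_n .
$$

By Marshall's lemma, $\|\mathbb D_n\|_\infty\le\|\alpha_n\|_\infty$.

**Lemma 2.1.** *Let $t\ge0$, $\delta>0$ and $0\le p<\infty$. In each case below there is a random variable $M\ge0$ with $EM\le p/(n\delta)$.*

(R) *If $p\ge\hat f_0(t+)$, then $\mathbb F_n^*(x)-\mathbb F_n^*(t)\le(p+\delta)(x-t)+M$ for all $x\ge t$.*

(L) *If $t>0$ and $p\le\hat f_0(t)$, then $\mathbb F_n^*(t)-\mathbb F_n^*(x)\ge(p-\delta)(t-x)-M$ for all $0\le x\le t$.*

*Proof.* For $p=0$ take $M=0$. Otherwise let $\varepsilon=\delta/p$ and $y=\widehat F_0(t)$. By concavity we may take, respectively,

$$
M=\sup_{r\ge0}\{\mathbb G_n(y+r)-\mathbb G_n(y)-(1+\varepsilon)r\},\qquad
M=\sup_{0\le r\le y}\{(1-\varepsilon)r-\mathbb G_n(y)+\mathbb G_n(y-r)\}.
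$$

With the linear term held fixed, $nM$ is a nonnegative monotone function of the set of sample points. The Poisson$(n)$ law has median $n$ [Choi (1994)]. So, for a unit Poisson process $N$,

$$
E(nM)\le2E\sup_{s\ge0}\{\pm(N(s)-s)-\varepsilon s\}.
$$

Kingman's (1962) inequality states that a random walk whose steps have mean $-m<0$ and variance $\sigma^2$ has expected supremum at most $\sigma^2/(2m)$. Applying it along dyadic time grids gives $E(nM)\le1/\varepsilon$. ∎

The next bound is a variant of the local bounds in Cator (2011) and Jankowski (2014), Section 6. It needs no lower bound on $f_0$.

**Proposition 2.2.** *For $0<u<x<v$,*

$$
E\bigl(\hat f_n(x)-\hat f_0(u)\bigr)_+\le2\sqrt{\frac{\hat f_0(u)}{n(x-u)}},\qquad
E\bigl(\hat f_0(v)-\hat f_n(x)\bigr)_+\le2\sqrt{\frac{\hat f_0(v)}{n(v-x)}} .
$$

*Proof.* Let $t$ be the last point of $\mathcal W$ in $[0,u]$, so that $\hat f_0(t+)\le p:=\hat f_0(u)$. Considering the first vertex of $\widehat F_n$ in $[x,\infty)$, and using (2.1) and (R), we get

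$$
\hat f_n(x)\le\sup_{y\ge x}\frac{\mathbb F_n(y)-\mathbb F_n(t)}{y-t}\le p+\delta+\frac{M}{x-u}.
$$

Take expectations and optimize in $\delta$.

For the second bound let $t$ be the first point of $\mathcal W$ in $[v,\infty)$, so that $\hat f_0(t)=\hat f_0(v)$. Then $\hat f_n(x)\ge\inf_{y<x}(\mathbb F_n(t)-\mathbb F_n(y))/(t-y)$, and (2.1) and (L) apply in the same way. ∎

In particular, if $\hat f_0=q$ on $(s,t)$, then

$$
E|\mathbb D_n'(x)|\le2\sqrt q\,\{(x-s)^{-1/2}+(t-x)^{-1/2}\},\qquad s<x<t. \tag{2.2}
$$

Call an interval $[u,v]$ with $v>0$ *resolved* at sample size $n$ if

$$
u\le\tfrac34v\qquad\text{or}\qquad n(v-u)\bigl(\hat f_0(u)-\hat f_0(v)\bigr)^2>\hat f_0(u).
$$

For $n=\infty$ the second alternative is read as $\hat f_0(u)>\hat f_0(v)$. An interval containing a resolved interval is resolved, because $(q-r)^2/q$ increases in $q$ and decreases in $r$ for $0\le r\le q$. The following is a local form of the Kiefer and Wolfowitz (1976) inequality.

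**Proposition 2.3.** *If $u>0$ and $[u,v]$ is resolved at sample size $n$, then $E|R_n(t)|\le16\sqrt{\hat f_0(u)(v-u)}$ for all $t\in[u,v]$.*

*Proof.* Put $h=v-u$, $q=\hat f_0(u)$, $p=\hat f_0(t)$ and $\delta=\frac14\sqrt{q/(nh)}$. If $q=0$, then $R_n(t)=0$. Otherwise at least one of the following holds:

$$
\text{(i) } t\le4h,\qquad\text{(ii) } q\ge p+2\delta,\qquad\text{(iii) } \hat f_0(v)\le p-2\delta .
$$

Apply (R) and (L) at $t$ with parameter $p$. In case (ii), also apply (L) at $u$ with parameter $p+2\delta$. In case (iii), also apply (R) at $v$ with parameter $p-2\delta$. Let $s=p+\delta$ in cases (i) and (ii), and $s=p-\delta$ in case (iii). Adding the inequalities gives

$$
\mathbb F_n^*(x)\le\mathbb F_n^*(t)+s(x-t)+8\delta h+M_1+M_2+M_3\qquad\text{for all }x\ge0,
$$

where $EM_i\le q/(n\delta)=16\delta h$. By (2.1), this line also majorizes $\widehat F_n$. Hence $E(R_n(t))_+\le56\sqrt n\,\delta h=14\sqrt{qh}$.

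If $t\in\mathcal W$, then $R_n(t)\ge0$. Otherwise $t$ lies in a component $(a,b)$ of $\mathcal M$. Since $[u,v]$ is resolved, either $t\le 4h$ or $[u,v]\not\subset(a,b)$. In both cases $\min(t-a,b-t)\le4h$. With $\lambda=(b-t)/(b-a)$, concavity and (2.1) give

$$
R_n(t)\ge\lambda\mathbb U_n(a)+(1-\lambda)\mathbb U_n(b)-\mathbb U_n(t).
$$

The right side has mean zero and variance $p(t-a)(b-t)/(b-a)\le4qh$. Thus $E(-R_n(t))_+\le2\sqrt{qh}$. ∎

Finally, we need a deterministic form of the limit on a flat part. Compare Jankowski (2014), Theorem 2.4, and Beare and Fang (2017), Proposition 2.1.

**Lemma 2.4.** *Let $S\subset[a,b]$ be closed and contain $a$ and $b$. Let $\Delta_n\ge0$ be functions on $[0,\infty)$ that vanish on $S$ and satisfy, for every $\varepsilon>0$,*

$$
\inf\{\Delta_n(x)/(1+x):\operatorname{dist}(x,S)\ge\varepsilon\}\to\infty .
$$

*Let $u_n\to u$ uniformly, with $u$ bounded and continuous. Then the least concave majorant $H_n$ of $u_n-\Delta_n$ converges on $[a,b]$ to the least concave majorant $H$ of $u|_S$. Moreover, $\int_Bg\,dH_n\to\int_Bg\,dH$ whenever $\bar B\subset(a,b)$ and $g\in L_1(B)$.*

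*Proof.* Since $H_n\ge u_n$ on $S$, we have $\liminf H_n\ge H$. An affine function that strictly exceeds $u$ on $S$ exceeds $u_n-\Delta_n$ everywhere for large $n$. This follows from continuity near $S$ and from the growth of $\Delta_n$ elsewhere. Hence $\limsup H_n\le H$. Derivatives of convergent concave functions converge almost everywhere and are bounded on compact subsets of $(a,b)$, which gives the last claim. ∎

## 3. $\sqrt n$-convergence of linear functionals

Let $g$ be locally integrable on $(0,\infty)$. For $B=(a,b]$, let $\bar g_B$ be the Lebesgue average of $g$ over $B$, and define

$$
\omega(B)=\frac1{|B|}\sup_{x\in B}\Bigl|\int_a^x(g-\bar g_B)\Bigr| .
$$

This is at most the oscillation of $g$ on $B$. It is also at most the average over $B$ of either $|g|$ or $|g-\bar g_B|$.

Let $w\ge0$ be integrable, write $w(B)=\int_Bw$, and let $K\subset[0,\infty)$ be closed. Call $B=(a,b]$ *admissible* if $0<a<b\le2a$ and $\operatorname{dist}(B,K)\le16|B|$. Set

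$$
V_\delta(g,w,K)=\sup\sum_{B}\omega(B)\sqrt{w(B)},\qquad V(g,w,K)=\lim_{\delta\downarrow0}V_\delta(g,w,K).
$$

The supremum is over finite families of disjoint admissible intervals with $w(B)\le\delta$.

Fix an integrable $w$ with $w(x)\ge\hat f_0(x/2)$. The choice $w(x)=\hat f_0(x/2)$ is always available. Our conditions are:

**(A1)** $\int g^2w<\infty$.

**(A2)** $V(g,w,\mathcal K)=0$.

For a given $w$, the functions that satisfy both conditions form a vector space.

To describe the limit, put $p_j=F_0(b_j)-F_0(a_j)$ and $g_j(u)=g(a_j+(b_j-a_j)u)$. Let $\bar g$ equal $\bar g_{I_j}$ on each $I_j$ and $g$ elsewhere. Let $\mathbb U,\mathbb U_1,\mathbb U_2,\dots$ be independent Brownian bridges, and write $\mathbb U_{\widehat F_0}=\mathbb U\circ\widehat F_0$. Define $\mathbb U_j^{\rm mod}(u)=\mathbb U_j(u)$ if $a_j+(b_j-a_j)u\in\mathcal W$, and $\mathbb U_j^{\rm mod}(u)=-\infty$ otherwise. The operator $\operatorname{gren}$ takes the left derivative of the least concave majorant.

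**Theorem 3.1.** *Let $f_0$ be any density on $(0,\infty)$, and suppose that (A1) holds. There is a universal constant $C$ such that*

$$
E|\Lambda_n|\le\Bigl(\int g^2w\Bigr)^{1/2}+C\,V_\infty(g,w,\mathcal K)\qquad\text{for all }n. \tag{3.1}
$$

*If $V(g,w,\mathcal K)<\infty$, then $\sup_nE|\Lambda_n|<\infty$. If (A2) holds, then*

$$
\Lambda_n\Rightarrow\int\bar g\,d\mathbb U_{\widehat F_0}+\sum_j\sqrt{p_j}\int_0^1g_j(u)\operatorname{gren}(\mathbb U_j^{\rm mod})(u)\,du, \tag{3.2}
$$

*and the means converge as well. The series converges in $L_1(P)$. Each integral in it exists as the $L_1(P)$-limit of integrals over intervals increasing to $(0,1)$.*

The limit has the form found by Jankowski (2014). It is centered Gaussian when no $I_j$ meets $\mathcal W$. If $F_0$ is strictly concave on its support, the proof shows that $\hat\mu_n(g)-n^{-1}\sum g(X_i)=o_p(n^{-1/2})$.

**Corollary 3.2.** *The convergence (3.2) holds in each of the following cases.*

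1. *The density $f_0$ is arbitrary and $g$ has bounded $p$-variation on $(0,\infty)$ for some $p<2$.*
2. *The projection $\hat f_0$ is bounded with support $[0,\tau]$, $\tau<\infty$, the function $g$ is in $L_2(0,\tau)$, and either*

$$
\text{(a) }\int_0^\tau\!\!\int_0^\tau\frac{|g(x)-g(y)|}{|x-y|^{3/2}}\,dx\,dy<\infty\qquad\text{or}\qquad\text{(b) }\int_0^\tau\frac{|g(x)|}{\operatorname{dist}(x,\mathcal K)^{1/2}}\,dx<\infty .
$$

*Moreover, $E|\Lambda_n|\le C\|g\|_{2\text{-var}}$ for all $g$, $n$ and $f_0$, with $C$ universal.*

*Proof.* For $1<p\le2$ with conjugate exponent $p'$, Hölder's inequality gives

$$
V_\delta\le\|g\|_{p\text{-var}}\Bigl(\delta^{p'/2-1}\int w\Bigr)^{1/p'}.
$$

This proves (1). Taking $p=2$, and subtracting a constant from $g$ in (3.1), gives the last claim.

For (2), set $g=0$ beyond $\tau$ and take $w=c\,1_{(0,2\tau]}$. The relevant intervals then have length at most $\delta/c$. In a disjoint family at most one interval contains $\tau$, and it contributes at most $\sqrt c\,\|g1_B\|_2\to0$. For the others, $\omega(B)|B|^{1/2}$ is at most the integral in (a) restricted to $B\times B$. It is also at most $\sqrt{17}$ times the integral in (b) restricted to $B$, and there $\operatorname{dist}(x,\mathcal K)\le17|B|$. Dominated convergence completes the proof. ∎

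This contains Theorem 3.1 of Jankowski (2014). Under her assumptions, the restriction of $g$ to the curved part has bounded variation, and its restriction to the flat part satisfies (b) by Hölder's inequality.

Condition (a) covers Hölder functions of order greater than $1/2$, as well as singularities $|x-x_0|^{-\gamma}$ with $\gamma<1/2$. Condition (b) shows that the assumption $g\in L_\beta$, $\beta>2$, on flat parts is not necessary. An example is $g(x)=x^{-1/2}\log^{-2}(e/x)$ with the uniform density.

## 4. Beyond sufficiency: the exact class of functionals

Let $0<\tau\le\infty$. An *envelope* is a nonincreasing integrable function $w$ that is positive on $(0,\tau)$, vanishes elsewhere, and satisfies $w(x/2)\le Aw(x)$ on $(0,\tau)$ for some $A$.

Let $\mathcal P(w)$ be the class of densities whose KL projection is almost everywhere at most a constant multiple of $w$. Let $\mathcal P^\infty(w)$ be the subclass of strictly decreasing $C^\infty$ densities on $(0,\tau)$ for which $f_0/w$ is bounded above and away from zero. Write $V(g,w)=V(g,w,[0,\infty))$.

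The class $\mathcal P(1_{(0,1)})$ contains all bounded densities on $[0,1]$. Every density belongs to some $\mathcal P(w)$: take $w(x)=\sum_{k\ge0}4^{-k}\hat f_0(x/2^k)$.

**Theorem 4.1.** *Let $w$ be an envelope, and let $g$ vanish off $(0,\tau)$ and satisfy $\int|g|w<\infty$. The following are equivalent:*

(a) *The convergence (3.2) holds for every $f_0\in\mathcal P(w)$.*

(b) *$\Lambda_n$ converges in distribution, to some limit, for every $f_0\in\mathcal P^\infty(w)$.*

(c) *$\int g^2w<\infty$ and $V(g,w)=0$.*

*The following are also equivalent:*

(a′) *$\Lambda_n=O_p(1)$ for every $f_0\in\mathcal P(w)$.*

(b′) *$\Lambda_n=O_p(1)$ for every $f_0\in\mathcal P^\infty(w)$.*

(c′) *$\int g^2w<\infty$ and $V(g,w)<\infty$.*

*When $w=1_{(0,1)}$, one may restrict (b) and (b′) to densities in $C^\infty[0,1]$.*

Densities of the last kind satisfy all the assumptions that Jankowski (2014) places on $f_0$. So (c) is also the exact condition on $g$ for the bounded densities on $[0,1]$ covered by her theorem.

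**Corollary 4.2.** *Let $w=1_{(0,1)}$ and $g(x)=\sum_{k\ge1}2^{-k\gamma}\cos(2\pi2^kx)$ on $(0,1)$, where $0<\gamma<1$.*

- *If $\gamma>1/2$, then (a) holds.*
- *If $\gamma=1/2$, then (a′) holds and (b) fails.*
- *If $\gamma<1/2$, then (b′) fails.*

*Proof.* The function $g$ is $\gamma$-Hölder, so $\omega(B)\le C|B|^\gamma$. This gives the positive statements. For the cells $B$ of the grid of mesh $h=2^{-m}$, integration by parts gives

$$
\tfrac12h^\gamma=\sum_B\int_B(g-\bar g_B)\cos(2\pi x/h)\,dx\le4h\sum_B\omega(B).
$$

Only the first cell is inadmissible. Hence $V_h\ge h^{\gamma-1/2}/8-O(h^{1/2})$. ∎

**Corollary 4.3.** *Let $w$ be an envelope with $\tau=\infty$ and $\int xw(x)\,dx<\infty$, and let $g(x)=x$. If $\int\sqrt{xw(x)}\,dx<\infty$, then (a) holds. Otherwise (b′) fails.*

*Proof.* Here $\omega(B)=|B|/8$. Put $m_k=w((2^k,2^{k+1}])$. The integral is finite exactly when $\sum_k2^k\sqrt{m_k}$ is finite. In that case $\int x^2w<\infty$ and $V_\delta\le C\sum_k2^k\sqrt{\min(\delta,m_k)}\to0$. Otherwise the intervals $(2^k,2^{k+1}]$ with large $k$ give $V=\infty$. ∎

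The envelope $w(x)=(e+x)^{-3}\log^{-2}(e+x)$ has a finite second moment and fails the test. For some smooth, strictly decreasing density with this tail, the sample mean is therefore asymptotically normal while the mean of $\hat f_n$ is not $\sqrt n$-consistent.

## 5. Conclusion

Theorem 4.1 identifies the linear functionals for which the Grenander estimator can be used at the parametric rate when only the size of the density is known. Allowing misspecification does not make this class smaller.

The necessity statement concerns classes of densities. We do not characterize the admissible $g$ for one fixed $f_0$, and for a smooth density with derivative bounded away from zero rougher $g$ may be allowed. We also do not address uniformity in $g$, which is the focus of Söhl (2015).

## 6. Proofs for Section 3

We cut the half-line into cells on which $\hat f_0$ is flat to within sampling error, and replace $g$ by its cell averages. Adapted partitions go back to Birgé (1989); ours is of Whitney type. Throughout this section we assume (A1) and $V(g,w,\mathcal K)<\infty$. If $V(g,w,\mathcal K)=\infty$, then (3.1) is trivial.

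### 6.1. An adapted partition

For a dyadic interval $B=(a,b]$ of length $\ell$, put $3B=[a-\ell,b+\ell]$ and $7B=[a-3\ell,b+3\ell]$. For $1\le n\le\infty$, let $\pi_n$ be the set of maximal dyadic intervals $B\subset(0,\infty)$ such that $3B$ is not resolved at sample size $n$.

For finite $n$, all sufficiently short intervals in a given compact subset of $(0,\infty)$ are unresolved. So $\pi_n$ is a locally finite partition of $(0,\infty)$. Likewise, $\pi_\infty$ is a locally finite partition of $(0,\infty)\setminus\mathcal K$.

A fixed interval has the same status for all large $n$ as for $n=\infty$. Hence a dyadic interval belongs to $\pi_n$ for all large $n$ if it belongs to $\pi_\infty$, and for only finitely many $n$ otherwise. The cell containing a given positive point of $\mathcal K$ shrinks to that point.

**Lemma 6.1.** *Let $B=(a,b]\in\pi_n$ have length $\ell$ and right neighbor $B^+$. Put $J_B=B\cup B^+$ and $q_B=\hat f_0(a-3\ell)$. Then $7B$ is resolved, $\ell/2\le|B^+|\le2\ell$, $J_B$ is admissible for $\mathcal K$, and $q_B\le w$ on $J_B$.*

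*Proof.* The triple of the parent of $B$ is resolved and lies in $7B$. If a neighbor of $B$ had length at most $\ell/4$, the triple of its parent would lie in $3B$, contradicting maximality. So neighboring lengths differ by a factor of at most two.

Since $3B$ is unresolved, $a>10\ell$. Thus every $x\in J_B$ satisfies $x\le a+3\ell\le2(a-3\ell)$. This gives both the ratio condition and $q_B\le\hat f_0(x/2)\le w(x)$.

Since $7B$ is resolved, either $a\le24\ell$ or $7B$ meets $\mathcal K$. As $0\in\mathcal K$ and $|J_B|\ge3\ell/2$, we get $\operatorname{dist}(J_B,\mathcal K)\le16|J_B|$. ∎

Let $\Pi_ng$ equal $\bar g_B$ on each $B\in\pi_n$, and let $\Pi_\infty g=g$ on $\mathcal K$. By Lemma 6.1, each $\Pi_n$ is a contraction from $L_2(w)$ to $L_2(\hat f_0)$. For continuous compactly supported $g$ we have $\Pi_ng\to\Pi_\infty g$ pointwise and boundedly. By density,

$$
\Pi_ng\to\Pi_\infty g\quad\text{in }L_2(\hat f_0)\text{ for every }g\in L_2(w). \tag{6.1}
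$$

### 6.2. Linearization

For $B=(a,b]\in\pi_n$ define

$$
\rho_{n,B}=\int_B(g-\bar g_B)\,d\mathbb D_n-(\bar g_{B^+}-\bar g_B)R_n(b).
$$

**Proposition 6.2.** *There is a universal constant $C$ such that*

$$
E|\rho_{n,B}|\le C\,\omega(J_B)\sqrt{w(J_B)}. \tag{6.2}
$$

*Moreover, almost surely,*

$$
\Lambda_n=\int\Pi_ng\,d\mathbb U_n+\sum_{B\in\pi_n}\rho_{n,B}. \tag{6.3}
$$

*Proof.* The quantity $|B|\,\omega(B)$ is the uniform distance on $B$ between a primitive of $g$ and its chord. Comparing chords over $B$, $B^+$ and $J_B$ gives

$$
\omega(B)+|\bar g_{B^+}-\bar g_B|\le C\omega(J_B).
$$

Integration by parts against the monotone functions $\hat f_n$ and $\hat f_0$ gives

$$
\Bigl|\int_B(g-\bar g_B)\,d\mathbb D_n\Bigr|\le\ell\,\omega(B)\sqrt n\,\{\hat f_n(a)-\hat f_n(b)+\hat f_0(a)-\hat f_0(b)\}.
$$

Since $3B$ is unresolved, $\hat f_0(a-\ell)-\hat f_0(b+\ell)\le\sqrt{q_B/(3n\ell)}$. By Proposition 2.2 with $u=a-\ell$ and $v=b+\ell$, the term in braces has mean at most $C\sqrt{q_B/(n\ell)}$. Proposition 2.3, applied to $7B$, gives $E|R_n(b)|\le C\sqrt{q_B\ell}$. Since $q_B\ell\le w(J_B)$, we obtain (6.2).

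Now let $(s,t]$ be a finite union of consecutive cells. Summation by parts gives

$$
\int_s^tg\,d\mathbb D_n=\int_s^t\Pi_ng\,d\mathbb U_n+\sum_{B\subset(s,t]}\rho_{n,B}+e_n(t)-e_n(s), \tag{6.4}
$$

where $e_n(b)=\bar g_{B^+}R_n(b)$ for the cell $B$ ending at $b$. By Lemma 6.1 and Jensen's inequality,

$$
E|e_n(b)|\le C\Bigl(\int_{B^+}g^2w\Bigr)^{1/2}. \tag{6.5}
$$

This tends to zero as $b\to0$ or $b\to\infty$. The integrals in (6.4) converge absolutely by (A1), and the series converges absolutely by (6.6) below. Letting $s\to0$ and $t\to\infty$ proves (6.3). ∎

The intervals $J_B$, $B\in\pi_n$, form two disjoint families. Therefore

$$
\sum_{B\in\pi_n:\ w(J_B)\le\delta}E|\rho_{n,B}|\le C\,V_\delta(g,w,\mathcal K). \tag{6.6}
$$

If $w(J_B)>\delta$, then integrability of $w$ confines $J_B$ to a compact subset of $(0,\infty)$ and bounds its length from below. The cells omitted from (6.6) therefore belong to a finite set $\mathcal C_\delta$ of dyadic intervals that does not depend on $n$.

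### 6.3. Passing to the limit

*Proof of Theorem 3.1.* The first term in (6.3) has $L_2(P)$-norm at most $\|g\|_{L_2(w)}$. Together with (6.2) and (6.6), this proves the two moment bounds.

Assume (A2), and use a representation in which $\alpha_n\to\mathbb U$ uniformly, almost surely. Recall that $E\|\alpha_n\|_\infty^2$ is bounded in $n$. For step functions $h$ we have $\int h\,d\mathbb U_n\to\int h\,d\mathbb U_{\widehat F_0}$ in $L_1(P)$. Both integrals have $L_2(P)$-norm at most $\|h\|_{L_2(\hat f_0)}$, so the convergence extends to all $h\in L_2(\hat f_0)$. By (6.1),

$$
\int\Pi_ng\,d\mathbb U_n\to\int\Pi_\infty g\,d\mathbb U_{\widehat F_0}\quad\text{in }L_1(P).
$$

Fix a flat part $I_j$, and let $\lambda$ be the affine extension of $\widehat F_0|_{I_j}$. Apply Lemma 2.4 with

$$
S=\bar I_j\cap\mathcal W,\qquad u_n=\alpha_n\circ F_0,\qquad\Delta_n=\sqrt n(\lambda-F_0).
$$

The growth condition holds because $\lambda-F_0$ is continuous, positive off $S$, and grows linearly. On $I_j$, the process $\mathbb D_n$ therefore converges to the least concave majorant $\mathbb D$ of $\mathbb U_{\widehat F_0}|_S$.

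For $B\in\pi_\infty$ inside $I_j$, it follows that $\rho_{n,B}\to\rho_B$ almost surely. Here $\rho_B$ is defined like $\rho_{n,B}$, with $\mathbb D$ and $\mathbb D-\mathbb U_{\widehat F_0}$ in place of $\mathbb D_n$ and $R_n$. Concavity of $\mathbb D_n$ on $I_j$ and Marshall's lemma give $|\rho_{n,B}|\le C_B\|\alpha_n\|_\infty$. So the convergence also holds in $L_1(P)$. For cells beyond the support, $\rho_{n,B}=0$, and we put $\rho_B=0$.

The bounds (6.2) and (6.6) pass to the limit. In (6.3), take the limit of the finitely many terms from $\mathcal C_\delta$, and then let $\delta\to0$. By (A2),

$$
\Lambda_n\to\int\Pi_\infty g\,d\mathbb U_{\widehat F_0}+\sum_{B\in\pi_\infty}\rho_B\quad\text{in }L_1(P), \tag{6.7}
$$

where $\sum_BE|\rho_B|<\infty$.

It remains to identify this limit. For $x=a_j+(b_j-a_j)u$ in $I_j$, use the standard decomposition

$$
\mathbb U_{\widehat F_0}(x)=\mathbb U_{\widehat F_0}(a_j)+uZ_j+\sqrt{p_j}\,\mathbb U_j(u),
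$$

where $Z_j$ is the increment over $I_j$. The $\mathbb U_j$ are independent Brownian bridges, independent of $\int\bar g\,d\mathbb U_{\widehat F_0}$. Then

$$
(b_j-a_j)\,\mathbb D'(x)=Z_j+\sqrt{p_j}\operatorname{gren}(\mathbb U_j^{\rm mod})(u).
$$

Pass to the limit in (6.4) and (6.5) for cells inside $I_j$, and then let $s\downarrow a_j$ and $t\uparrow b_j$. By (2.2) and Fatou's lemma, a partial cell $B$ at either end contributes at most $C(\int_Bg^2w)^{1/2}$ in $L_1(P)$. So $s$ and $t$ need not be cell endpoints. We obtain

$$
\sqrt{p_j}\int_0^1g_j\operatorname{gren}(\mathbb U_j^{\rm mod})\,du=\int_{I_j}(\Pi_\infty g-\bar g)\,d\mathbb U_{\widehat F_0}+\sum_{B\subset I_j}\rho_B .
$$

Sum over $j$. The first terms on the right converge in $L_2(P)$, and the second terms converge in $L_1(P)$. Since $\Pi_\infty g=\bar g$ on $\mathcal K$, (6.7) becomes (3.2). ∎

## 7. Proofs for Section 4

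The converse rests on the bias that the estimator has on a flat interval. We first show that this bias detects $\omega$. We then create such intervals by smooth perturbations of size $n^{-1/2}$, and combine the perturbations in a gliding hump construction.

### 7.1. The bias on a flat interval

Call $t$ *regular* if $|g(x)|\,|x-t|^{-1/2}$ is integrable near $t$. By Fubini's theorem, almost every $t$ is regular. For $B=(a,b]$ with regular endpoints, put

$$
k_B(x)=\frac1{2\sqrt{b-a}}\Bigl(\sqrt{\tfrac{b-x}{x-a}}-\sqrt{\tfrac{x-a}{b-x}}\Bigr)1_{(a,b)}(x),\qquad\psi(B)=\int g\,k_B,
$$

and

$$
Y_B=\int_0^1g(a+(b-a)u)\operatorname{gren}(\mathbb U)(u)\,du .
$$

**Lemma 7.1.** *Let $B=(a,b]$, and let $g$ be square integrable near $\bar B$. In (1) and (3), assume that $a$ and $b$ are regular.*

1. *For a universal $\kappa>0$, we have $|B|^{1/2}EY_B=\kappa\psi(B)$ and $|B|\operatorname{var}Y_B\le\int_B(g-\bar g_B)^2$.*
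2. *The intervals $B'\subset B$ with $|\psi(B')|\ge\frac13\omega(B)|B|^{1/2}$ form a set of positive measure in the plane of endpoints.*
3. *For any $\varepsilon>0$ and any null set, $B$ has a finite partition with $\sum_{B'}\psi(B')\le\varepsilon$ whose division points are regular and avoid that set.*

*Proof.* (1) Doob's transformation $\mathbb U(u)=(1-u)\mathbb B(u/(1-u))$, with $\mathbb B$ a Brownian motion, maps affine majorants to affine majorants; cf. Groeneboom (1983). By Brownian scaling, the least concave majorant $\widehat{\mathbb U}$ therefore satisfies $E\widehat{\mathbb U}(u)=\kappa\sqrt{u(1-u)}$ with $0<\kappa<\infty$. Concavity gives

$$
-\frac{\widehat{\mathbb U}(u)}{1-u}\le\operatorname{gren}(\mathbb U)(u)\le\frac{\widehat{\mathbb U}(u)}u .
$$

So $Y_B$ is integrable, and differentiating the mean gives the formula for $EY_B$.

For the variance, let $\phi$ be a step function with $\int_0^1\phi=0$, and interpolate $\mathbb U$ linearly on a grid of mesh $1/m$. Up to an additive constant, the slopes of the concave majorant are $\sqrt m$ times the projection of a standard Gaussian vector onto the cone of decreasing sequences. That projection is a contraction. Hence the discretized $\int\phi\operatorname{gren}(\mathbb U)$ is a $\|\phi\|_2$-Lipschitz function of the vector. The Gaussian Poincaré inequality bounds its variance by $\|\phi\|_2^2$.

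Let $m\to\infty$. Then approximate $g(a+(b-a)u)-\bar g_B$ by such step functions, both in $L_2(du)$ and in $L_1(du/\sqrt{u(1-u)})$. Fatou's lemma preserves the bound at both steps, and $\int_0^1\operatorname{gren}(\mathbb U)=0$.

(2) Let $\Psi$ be the essential supremum of $|\psi(B')|$ over $B'=(a',b']\subset B$. The two beta integrals

$$
\int_a^x\frac{da'}{\sqrt{(x-a')(a'-a)}}=\pi,\qquad\int_a^x\sqrt{\frac{x-a'}{a'-a}}\,da'=\frac\pi2(x-a)
$$

and their mirror images give

$$
\iint_{a<a'<b'<b}\frac{\sqrt{b'-a'}\;k_{B'}(x)}{\sqrt{(a'-a)(b-b')}}\,da'\,db'=\frac{\pi^2}4(a+b-2x).
$$

The same integral with $|k_{B'}|$ is bounded in $x$, so Fubini's theorem applies. The weight $\{(a'-a)(b-b')\}^{-1/2}$ has total mass $\pi|B|$. Thus $\Theta(a,b)=\int_a^bg(x)(a+b-2x)\,dx$ satisfies $|\Theta(a,b)|\le\frac4\pi|B|^{3/2}\Psi$, and the corresponding bound holds on subintervals. Now

$$
|B|\int_a^x(g-\bar g_B)=\Theta(a,b)-\Theta(a,x)-\Theta(x,b).
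$$

Therefore $\omega(B)|B|^{1/2}\le\frac8\pi\Psi$. Since $8/\pi<3$, the claim follows.

(3) Cut $B$ at the points of $\theta+h\mathbb Z$, with $\theta$ uniform on $[0,h)$. Let $d(x)$ be the distance from $x$ to $\{a,b\}$. If $d(x)>h$, the mean of $\sum_{B'}k_{B'}(x)$ is zero by antisymmetry.

If $d(x)\le h$, the bound $|k_{B'}(x)|\le\frac12\{(x-a')^{-1/2}+(b'-x)^{-1/2}\}$ shows that its absolute mean is at most $3d(x)^{-1/2}$. So the mean of $\sum_{B'}\psi(B')$ is at most $3\int_{\{d\le h\}}|g|d^{-1/2}$, which tends to zero with $h$. For small $h$, a set of shifts $\theta$ of positive measure therefore works. ∎

### 7.2. Two nearby smooth densities

When several decreasing densities are compared, $\Lambda_n$ is always centered at the density being sampled.

**Proposition 7.2.** *Let $f$ be a nonincreasing density that is positive on $(0,\tau)$, and let $g\in L_2(f)$. Let $B_1,\dots,B_r$ be intervals with regular endpoints and disjoint closures in $(0,\tau)$, with $f=q_i$ near $\bar B_i$. Let $\zeta$ be a finite measure with no atom at these endpoints. Suppose that*

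$$
s=\kappa\sum_i\sqrt{q_i}\,\psi(B_i)>0,\qquad\text{and put}\qquad\sigma^2=\sum_i\int_{B_i}(g-\bar g_{B_i})^2f .
$$

*Then for each $\varepsilon>0$ there are nonnegative, nonincreasing $C^\infty$ functions $\phi_1,\phi_2$ with the following properties. They vanish near $\tau$. Their derivatives are supported in a compact set $Z\subset(0,\tau)$ with $\zeta(Z)<\varepsilon$. For all large $n$, sampling from the densities proportional to $f+n^{-1/2}\phi_j$ gives*

$$
P_1(\Lambda_n\le x+s/4)\le P_2(\Lambda_n\le x)+\varepsilon+144\sigma^2/s^2\qquad\text{for all }x. \tag{7.1}
$$

*Proof.* *Step 1: step perturbations.* Write $B_i=(c_i,d_i]$. Choose $c_i'<c_i$ and $d_i'>d_i$ so that the intervals $[c_i',d_i']$ are disjoint and $f$ is constant near each of them. By Lemma 7.1(3), partition each $B_i$ into cells $B'$ so that

$$
\kappa\sum_i\sqrt{q_i}\sum_{B'\subset B_i}\psi(B')\le s/4 .
$$

Choose all the new points regular and not atoms of $\zeta$.

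Let $\varphi_1$ be the sum of $1_{(0,t]}$ over all the points $t=c_i',c_i,d_i,d_i'$. Let $\varphi_2=\varphi_1+\chi$, where $|\chi|\le1/4$ and $\chi=0$ off $\bigcup B_i$. On each $B_i$, take $\chi$ to have integral zero, to be constant on the cells, and to decrease strictly from cell to cell.

Let $\delta_n\to0$ with $\sqrt n\,\delta_n\to\infty$. The densities $f_{n,j}\propto f+\delta_n\varphi_j$ are nonincreasing and have the same normalizing constant. Their distribution functions $F_{n,j}$ agree off $\bigcup B_i$. Generate both samples from the same $\mathbb G_n$, with $\alpha_n\to\mathbb U$ uniformly, almost surely. Denote the two statistics by $\Lambda_{n,1}$ and $\Lambda_{n,2}$.

Fix $t\in\{c_i',d_i'\}$. Let $\lambda_n$ be the line through $(t,F_{n,1}(t))$ whose slope is the midpoint of the common density jump at $t$. Then $\lambda_n(x)-F_{n,j}(x)\ge c\,\delta_n|x-t|$ for some $c>0$. Hence all maximizers of $\mathbb G_n\circ F_{n,j}-\lambda_n$ converge to $t$.

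The two empirical distribution functions agree near $t$. So they eventually share a maximizer, at which both touch their concave majorants. A concave majorant can be computed separately on each side of a touch point. Thus, for every $\eta>0$, the two estimators eventually agree outside $\bigcup(c_i'-\eta,d_i'+\eta)$.

Let $I$ be an interval between consecutive jumps of $\varphi_j$ in $[c_i',d_i']$. Apply Lemma 2.4 with $S=\bar I$, $u_n=\alpha_n\circ F_{n,j}$, and $\Delta_n$ equal to $\sqrt n$ times the gap between $F_{n,j}$ and its affine extension from $I$. The growth condition holds because $\Delta_n(x)\ge c\sqrt n\,\delta_n\operatorname{dist}(x,I)$.

By (2.2) and regularity, the $\eta$-neighborhoods of the jump points contribute arbitrarily little in mean as $\eta\to0$, uniformly in $n$. So the contribution of $I$ to $\Lambda_{n,j}$ converges in probability to

$$
\bar g_IZ_I+\sqrt{q_i|I|}\,Y_I .
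$$

Here $Z_I$ is the increment over $I$ of $\mathbb U\circ F$, with $F$ the distribution function of $f$, and $Y_I$ is formed from the corresponding local bridge.

The limits on $(c_i',c_i]$ and $(d_i,d_i']$ are the same for both samples and cancel. Therefore $\Lambda_{n,1}-\Lambda_{n,2}$ converges in probability to

$$
X=\sum_i\sqrt{q_i|B_i|}\,Y_{B_i}-\sum_i\sum_{B'\subset B_i}\sqrt{q_i|B'|}\,Y_{B'}-\sum_i\sum_{B'\subset B_i}(\bar g_{B'}-\bar g_{B_i})Z_{B'} .
$$

By Lemma 7.1(1), $EX\ge3s/4$. Each of the three sums has variance at most $\sigma^2$. For the first two this follows from Lemma 7.1(1) and independence of the local bridges, and for the third from Jensen's inequality. Chebyshev's inequality gives $P(X\le s/2)\le144\sigma^2/s^2$. Hence, for all large $n$,

$$
P(\Lambda_{n,1}\le x+s/2)\le P(\Lambda_{n,2}\le x)+\varepsilon/2+144\sigma^2/s^2\qquad\text{for all }x. \tag{7.2}
$$

*Step 2: smoothing.* There is a constant $L$ such that (7.2) holds with $\delta_n=L/\sqrt n$ for all large $n$. Otherwise, choose for each integer $L$ a violating sample size $n_L>\max(n_{L-1},L^4)$. The values $\delta_{n_L}=L/\sqrt{n_L}$ would then contradict Step 1.

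Fix this $L$. Obtain $\phi_j$ from $L\varphi_j$ by smoothing each jump with a symmetric $C^\infty$ probability kernel supported in $[-\eta,\eta]$. For small $\eta$, this preserves monotonicity and the integral, and it gives $\zeta(Z)<\varepsilon$.

The squared Hellinger distance between the smoothed and unsmoothed densities is at most $CL^2\eta/n$. So the laws of the $n$-samples differ in total variation by at most $CL\sqrt\eta$. The centering of $\Lambda_n$ moves by at most $\int|g|\,|\phi_j-L\varphi_j|$. For small $\eta$ these two quantities are below $\varepsilon/4$ and $s/8$, uniformly in $n$. Then (7.1) follows from (7.2). ∎

If $s<0$, applying the proposition to $-g$ gives (7.1) with $|s|$ in place of $s$ and the two densities interchanged.

### 7.3. Construction of the density

*Proof of Theorem 4.1.* Clearly (a) implies (b), and (a′) implies (b′).

To deduce (a) from (c), and (a′) from (c′), apply Theorem 3.1 with a multiple of $w(x/2)$ as the weight. This weight is comparable to $w$ on $(0,\tau)$. If $\tau<\infty$, intervals beyond $\tau$ contribute nothing. The one interval that may contain $\tau$ contributes at most $C\|g1_B\|_2$, which tends to zero with $\delta$.

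For the remaining implications we construct densities $f^{(k)}$ converging to some $f_0\in\mathcal P^\infty(w)$. At stage $k$ we find a sample size $n_k>n_{k-1}$ and two candidate densities, both as close to $f^{(k-1)}$ as we wish. The laws $\nu_{k,1},\nu_{k,2}$ of $\Lambda_{n_k}$ under the candidates will satisfy

$$
\nu_{k,1}(-\infty,x+s_k]\le\nu_{k,2}(-\infty,x]+1/k\qquad\text{for all }x. \tag{7.3}
$$

We will have $\inf_k s_k>0$ if (c) fails, and $s_k\to\infty$ if (c′) fails.

*Choosing between the candidates.* Let $\nu_k$ be the law under the chosen candidate. For fixed $n$, the law of $\Lambda_n$ depends continuously on the decreasing density in the norm $\sup|f|/w$. We make all later changes so small that the law of $\Lambda_{n_k}$ under $f_0$ is within $2^{-k}$ of $\nu_k$ in the Prokhorov metric.

Suppose $s_k\to\infty$. By (7.3) with $x=-s_k/2$, one of the candidates gives mass at least $(1-1/k)/2$ to $\{|x|\ge s_k/2\}$. Choose it. Then $\Lambda_n$ is not tight under $f_0$.

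Otherwise choose the candidate whose law is farther from $\nu_{k-1}$. If $\Lambda_n\Rightarrow\nu$ under $f_0$, then $\nu_k\to\nu$, and so both $\nu_{k,1}$ and $\nu_{k,2}$ converge to $\nu$. By (7.3), $\nu(-\infty,x+s]\le\nu(-\infty,x]$ for some $s>0$ and almost all $x$. No probability measure has this property.

It remains to produce the candidates.

*Case 1: $\int g^2w<\infty$ and $V(g,w)>0$.* Choose disjoint families $\mathcal B_l$ of admissible intervals in $(0,\tau)$ with $\max_{B\in\mathcal B_l} w(B)\to0$. Choose them so that

$$
S_l=\sum_{B\in\mathcal B_l}\omega(B)\sqrt{w(B)}
$$

is bounded away from zero, and tends to infinity if $V(g,w)=\infty$.

Each admissible interval lies in some $(2^m,2^{m+2})$. Passing to a subsequence and losing a factor of three in $S_l$, we may assume that all the $m$ needed lie in one residue class modulo $3$. By the doubling property, there is a nonincreasing $C^\infty$ density $f^{(0)}$ on $(0,\tau)$ that is comparable to $w$ and constant on each of the corresponding intervals. If $w=1_{(0,1)}$, take $f^{(0)}=1$.

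Let $\zeta_l$ be the probability measure with mass $\omega(B)\sqrt{w(B)}/S_l$ at the right endpoint of each $B\in\mathcal B_l$. Along a further subsequence, $\zeta_l$ converges weakly to a probability measure $\zeta$ on the compact space $[0,\tau]$.

We maintain $f^{(k)}\propto f^{(0)}+\phi^{(k)}$, starting from $\phi^{(0)}=0$. Here $\phi^{(k)}$ is nonnegative, nonincreasing and smooth, and vanishes near $\tau$. Its derivative is supported in a compact set $Z_k\subset(0,\tau)$ with $\zeta(Z_k)<1/2$. The increment $\phi^{(k)}-\phi^{(k-1)}$ will be nonnegative, nonincreasing and at most $2^{-k}f^{(0)}$, with its first $k$ derivatives bounded by $2^{-k}$. In particular, $f^{(0)}/2\le f^{(k)}\le2f^{(0)}$.

Suppose $f^{(k-1)}$ has been constructed. The intervals of $\mathcal B_l$ that meet $Z_{k-1}$ have lengths tending to zero. By the portmanteau theorem, for large $l$ the other intervals carry at least half of $S_l$. The density $f^{(k-1)}$ is constant on each of them.

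In the interior of each such $B$, choose $B'$ as in Lemma 7.1(2), with regular endpoints that are not atoms of $\zeta$. Retain those $B'$ for which $\psi(B')$ has the predominant sign. For this family, the quantities in Proposition 7.2 satisfy

$$
|s|\ge cS_l,\qquad\sigma^2\le2\sum_{B\in\mathcal B_l}\int_B(g-\bar g_B)^2f^{(0)},
$$

with $c>0$ independent of $k$ and $l$. The last sum tends to zero as $l\to\infty$. This is clear for continuous $g$ with compact support in $(0,\tau)$. It extends to $L_2(f^{(0)})$ by density, because $f^{(0)}$ is constant on each $B$.

Take $l\ge k$ large, then $\varepsilon$ small, and finally $n_k$ large. Proposition 7.2 gives two candidates satisfying (7.3) with $s_k=cS_l/4$. They preserve the induction hypotheses, because $n_k$ can be taken as large as we please.

After choosing a candidate, add a sufficiently small multiple of a smooth decreasing step and renormalize. Place the drop of this step in a set of small $\zeta$-measure inside the $k$th interval in an enumeration of the subintervals of $(0,\tau)$ with rational endpoints. The result is $f^{(k)}$. The limit $f_0$ is then smooth, comparable to $w$ and strictly decreasing. It belongs to $C^\infty[0,1]$ when $w=1_{(0,1)}$.

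*Case 2: $\int g^2w=\infty$.* Start from a smooth density $f^{(0)}$ comparable to $w$ whose derivative is strictly negative. When $w=1_{(0,1)}$, take it in $C^\infty[0,1]$.

The functional $\chi\mapsto\int g\chi$ on $\{\chi\in C_c^\infty(0,\tau):\int\chi=0\}$ is unbounded for the norm $(\int\chi^2/w)^{1/2}$. Otherwise, by the Riesz representation theorem, $g$ would differ from a member of $L_2(w)$ by a constant. So there is such a $\chi$ with

$$
\int\chi^2/f^{(k-1)}\le k^{-2},\qquad\int g\chi\ge k .
$$

Take $f^{(k-1)}$ and $f^{(k-1)}+n_k^{-1/2}\chi$ as the candidates. By the Hellinger bound, the laws of their samples differ by at most $1/k$ in total variation. Their centerings of $\Lambda_{n_k}$ differ by at least $k$. This gives (7.3) with $s_k=k$.

Choose $n_k$ so large that the perturbation is at most $2^{-k-1}f^{(0)}$ in absolute value, its derivative is at most $2^{-k-1}|(f^{(0)})'|$ in absolute value, and its first $k$ derivatives are at most $2^{-k}$. The limit again belongs to $\mathcal P^\infty(w)$. Under it, $\Lambda_n$ is not tight, so both (b) and (b′) fail. ∎
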